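\documentclass[12pt]{iopart}
\eqnobysec
\begin{document}

\title{Fermionic Amplitudes of the Bosonic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncation which extracts the ten-dimensional fermionic strings from the bosonic string on $E_8\times SO(16)$ lattices is extended to scattering amplitudes. Every tree amplitude with at most four Ramond insertions and any number of Neveu-Schwarz insertions, at any mass levels, equals an on-shell amplitude of the untruncated bosonic string. This holds on the sphere, the disc and the projective plane. No covariant embedding with level one currents reproduces the amplitude of six gauginos. At one loop, the even spin structure part of every Neveu-Schwarz amplitude is a signed sum of bosonic amplitudes on $SO(32)$ and $E_8\times SO(16)$ tori. This subtraction removes the unwanted states and produces the spin-statistics signs. The conservation of tensions and of tadpole conditions follows as the one-point case.
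\end{abstract}

\maketitle

\section{Introduction and conclusion}

The spectra of the ten-dimensional superstrings have long been known to lie inside that of the toroidally compactified bosonic string \cite{freund,cent,ens,keller}. Chattaraputi, Englert, Houart and Taormina \cite{eht,mother,source} showed that one rule, applied to both closed string sectors, also accounts for the type O theories, the D-branes and the tadpole-free open descendants. Their rule discards twelve compact bosons, apart from two fixed momenta, and acts on the $SO(16)$ characters as
\begin{equation}\label{trunc}
o_{16}\to v_8\, ,\qquad v_{16}\to o_8\, ,\qquad s_{16}\to -s_8\, ,\qquad c_{16}\to -c_8\, .
\end{equation}
Both the removal of states and the minus signs are imposed by hand. Here we ask what the bosonic string knows about the fermionic {\em interactions} when no state is removed from its intermediate channels.

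Let $F$ be a fermionic string and $F_b$ its bosonic parent. We obtain three results.
\begin{enumerate}
\item The physical states of $F$ embed covariantly in those of $F_b$, in such a way that every tree amplitude of $F$ with at most four Ramond (R) insertions {\em equals} an amplitude of $F_b$. On the sphere the bound applies to each sector separately. The number of Neveu-Schwarz (NS) insertions, the masses, the momenta and the polarizations are arbitrary. In particular, all sphere amplitudes with up to five legs are obtained.
\item The number four is optimal. No unitary compactification with $so(10)$ currents at level one, and no covariant choice of vertex operators in it, gives the six-gaugino amplitude.
\item At one loop, Eq.(\ref{trunc}) is an exact {\em subtraction} between $F_b$ and a second parent built on $SO(32)$ lattices. It gives the even spin structure part of all amplitudes of NS states on the torus, the annulus, the M\"obius strip and the Klein bottle.
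\end{enumerate}
The equalities hold for the integrands at each point of moduli space, so they do not depend on how tachyonic divergences are treated. The partition functions of \cite{source} are the zero-point case of (iii), and its results on tensions and tadpoles are explained by the one-point case of (i).

The closest earlier work on interactions is \cite{cent,ens}, where the light-cone emission vertices of the superstring were found among the bosonic ones. Covariant versions of the embedding \cite{lust} and the `bosonic string map' \cite{lls,lsw,fsw} replace the superghosts by an $SO(6)\times E_8$ lattice with the same modular, braiding and fusing matrices. We take this replacement from those works. Equality of these matrices does not imply equality of correlators, and to our knowledge (i)--(iii) are new. The theta function identity behind (iii) is classical. It is the genus one case of the lattice ansatz for the superstring vacuum measure \cite{opsmy,dms}. The embedding of Berkovits and Vafa \cite{bv,ot} runs in the opposite direction, from the bosonic to the fermionic string, while the dualities between bosonic and type O strings studied in \cite{web} are conjectural and non-perturbative.

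We do not obtain the dynamical mechanism hoped for in \cite{source}. We also make no claim about the odd spin structure, about R legs at one loop, or about higher genus, all of which require picture changing. What we show is that in the remaining cases the bosonic string computes the fermionic amplitudes exactly.

\section{Covariant truncation}

Let $F$ be one of the theories $IIA$, $IIB$, $OA$, $OB$, or a heterotic string. Unbarred symbols refer to the right sector and $\alpha'=2$. In the heterotic case the left sector is a spectator, and all barred superghosts and Grassmann fields are to be omitted. We bosonize the superghosts as $\beta=e^{-\phi}\partial\xi$, $\gamma=\zeta e^{\phi}$, with $\phi(z)\phi(w)\sim-\ln(z-w)$, and keep the letter $\eta$ for the Dedekind function. The operator $e^{-j\phi/2}$ has weight
\begin{equation}\label{hj}
h_j=j(4-j)/8\, .
\end{equation}

We use two standard facts \cite{fms,kllsw,pol} about the operators
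\begin{equation}\label{V}
V=M\, e^{-j\phi/2-\bar\jmath\bar\phi/2}\, ,
\end{equation}
where $M$ is built from the matter fields.

(a) The operators allowed by the GSO projection, taken in all pictures and with their $\phi$ oscillators, form a local operator algebra. The Grassmann parity of $V$ is $j+\bar\jmath$, and $e^{\pm2\phi}$, $e^{\pm2\bar\phi}$ are allowed. The space ${\cal H}_{j\bar\jmath}$ of allowed $M$ therefore depends only on $j$ and $\bar\jmath$ modulo 4.

(b) Physical states are represented by operators (\ref{V}) in which, in each sector, $M$ is a Virasoro primary of weight $1-h_j$. An NS state is a superconformal primary $U$ for $j=2$, and is $G_{-1/2}U$ for $j=0$. An R state has $j=1$. The value $j=3$ will be needed only for R-R one-point functions. These cases are listed in Table 1.

\begin{table}
\caption{Pictures and their $SU(4)$ counterparts. The factor $e^{ikX}$ is omitted.}
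\begin{indented}
\item[]\begin{tabular}{||c||c|c|c|c||}
\hline $j$&Picture&Massless $M$&$h_j$&$SU(4)$\\
\hline 0&$0$&$i\epsilon\cdot\partial X+k\cdot\psi\,\epsilon\cdot\psi$&$0$&${\bf 1}$\\
\hline 1&$-1/2$&$u^\alpha S_\alpha$&$3/8$&${\bf 4}$\\
\hline 2&$-1$&$\epsilon\cdot\psi$&$1/2$&${\bf 6}$\\
\hline 3&$-3/2$&$u_\alpha S^\alpha$&$3/8$&$\bar{\bf 4}$\\
\hline
\end{tabular}
\end{indented}
\end{table}

We now construct $F_b$ in a form which keeps track of all signs. Introduce four anticommuting first order systems of weights $(1,0)$, and call their weight zero fields $\theta^A=e^{\sigma_A}$, $A=1,\dots,4$, with $\sigma_A(z)\sigma_B(w)\sim\delta_{AB}\ln(z-w)$. Each $\theta^A$ has one constant zero-mode on the sphere. For $n\in{\bf Z}^4$ write $\theta^n=e^{n\cdot\sigma}$ and $|n|=\sum_A n_A$. This operator has parity $|n|$ and weight $(n^2-|n|)/2$. The combinations $Y_A=\sigma_A-\phi/2$ obey
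\begin{equation}\label{YY}
Y_A(z)Y_B(w)\sim\Big(\delta_{AB}-{1\over4}\Big)\ln(z-w)={\bi w}_A\cdot{\bi w}_B\,\ln(z-w)\, .
\end{equation}
Here the ${\bi w}_A$ are the vectors $(\pm\frac12,\pm\frac12,\pm\frac12)$ with an even number of minus signs, that is, the weights of the ${\bf 4}$ of $SU(4)\simeq SO(6)$. We do the same in the left sector and consider the operators
\begin{equation}\label{parent}
\theta^n\,\bar\theta^{\bar n}\,M\,e^{-|n|\phi/2-|\bar n|\bar\phi/2}\, ,\qquad M\in{\cal H}_{|n|\,|\bar n|}\, ,
\end{equation}
multiplied by polynomials in the derivatives of $Y_A$ and $\bar Y_A$. They close under operator products and have three properties.

First, they are mutually local {\em bosons}, because by (a) the parity of the $\theta$'s equals that of the remaining factor.

Second, their superghost and Grassmann factors combine into $e^{n\cdot Y}$, whose weight is
\begin{equation}
h_{|n|}+{n^2-|n|\over2}={1\over2}\Big(n^2-{|n|^2\over4}\Big)={1\over2}\Big(\sum_An_A{\bi w}_A\Big)^2\, .
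\end{equation}
The background charges of $\phi$ and of the $\sigma_A$ have cancelled.

Third, $Y=\sum_AY_A$ has no contraction with any $Y_A$, since $\sum_A{\bi w}_A=0$. Hence $\partial Y$ vanishes in all correlators, and the invertible bosonic operator
\begin{equation}\label{unit}
e^{Y}=\theta^1\theta^2\theta^3\theta^4\,e^{-2\phi}
\end{equation}
is independent of its position and commutes with everything. We may thus set $e^Y=e^{\bar Y}=1$. Explicitly, a correlator of total charge $n=(m,m,m,m)$ is defined by inserting $e^{(1-m)Y}$, which saturates the background charges of $\phi$ and $\sigma_A$ together. All other correlators vanish.

What remains of the $Y_A$ are three ordinary bosons, $Y_A=i{\bi w}_A\cdot{\bi H}$, with momenta on the $SU(4)$ weight lattice. After adding an $E_8$ lattice in each sector we have a bosonic theory with $c=15+3+8=26$ and state space
\begin{equation}\label{space}
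\bigoplus_{j,\bar\jmath\ {\rm mod}\ 4}{\cal H}_{j\bar\jmath}\otimes{\cal V}_j\otimes\bar{\cal V}_{\bar\jmath}\, ,
\end{equation}
where ${\cal V}_j$ is the level one module of $SU(4)\times E_8$ in the conjugacy class $j$.

This theory is $F_b$. Indeed the classes of $SO(16)$ decompose under $SO(10)\times SU(4)$ as
\begin{eqnarray}\label{classes}
&&o_{16}=(o_{10},0)+(v_{10},2)\, ,\qquad v_{16}=(v_{10},0)+(o_{10},2)\, ,\nonumber\\
&&s_{16}=(s_{10},1)+(c_{10},3)\, ,\qquad c_{16}=(c_{10},1)+(s_{10},3)\, .
\end{eqnarray}
When $j$ is read as a superghost charge, the right hand sides are the covariant forms of the sectors $v_8$, $o_8$, $s_8$ and $c_8$. The lattice of (\ref{space}) is therefore the one which Eq.(\ref{trunc}) sends to $F$. The cocycle of mutually local bosonic exponentials on a given lattice is unique up to a rescaling of the operators, so the operator products are also those of $F_b$.

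\noindent {\bf {\em The embedding}}: For a subset $I\subset\{1,2,3,4\}$, let $\theta^I$ be the ordered product of the $\theta^A$ with $A\in I$, and let ${\bi w}_I=\sum_{A\in I}{\bi w}_A$. To a physical operator (\ref{V}) we associate
\begin{equation}\label{embed}
\theta^I\bar\theta^{\bar I}\,V=M\,e^{i{\bi w}_I\cdot{\bi H}+i{\bi w}_{\bar I}\cdot\bar{\bi H}}\, ,\qquad |I|=j\, ,\quad|\bar I|=\bar\jmath\, ,
\end{equation}
with the cocycle understood on the right. By (b) this is a Virasoro primary of weights $(1,1)$. It is thus a {\em physical} vertex operator of the bosonic string, with the same ten-momentum as $V$.

The Lorentz generators of $F$ become $L^{\mu\nu}+K_0^{\mu\nu}$, where $K^{\mu\nu}$ are the $SO(10)$ currents of the parent. Since $\psi^0=i\psi^{10}$, the operators (\ref{embed}) are complex combinations of the usual ones. This causes no difficulty, as amplitudes are multilinear in the external states. The two fixed momenta of the light-cone truncation \cite{source} reappear when the Cartan direction of the longitudinal fermions is added to those of $SO(6)$. They are the unit vectors ${\bi p}'_v=(0,{\bi w}_{\{1,2\}})$ and ${\bi p}'_s=(\frac12,{\bi w}_1)$.

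\noindent {\bf {\em D-branes and orientifolds}}: Given a D-brane or a crosscap of $F$, we supplement its gluing conditions by $\theta^A=\bar\theta^A$ and by the trivial gluing of the $E_8$ currents. The worldsheet parity $\Omega$ is extended by $\theta^A\leftrightarrow\bar\theta^A$. In $F$ the fields $b$, $c$, $\zeta$, $\xi$ and the BRST current are each glued to their barred partner. As this current contains $b\,\zeta\partial\zeta\,e^{2\phi}$, the same is true of $e^{\pm2\phi}$. Hence $e^Y$ is glued to $e^{\bar Y}$, and setting both to one remains consistent.

We obtain in this way a D-brane or a crosscap of $F_b$ which preserves the $SU(4)\times E_8$ currents. Its open string operators have the form (\ref{parent}) with a single set of $\theta$'s. For D9-branes all the $E_8\times SO(16)$ currents are preserved, and these are the branes of \cite{source}. We normalize $\langle\theta^1\theta^2\theta^3\theta^4\rangle=1$ on the disc and on the projective plane. Open-closed duality in $F_b$ could a priori require an additional constant ${\cal N}_a$ for each brane or crosscap $a$. We show in Section 5 that ${\cal N}_a=1$.

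\section{Tree amplitudes and Grassmann variables}

Consider physical operators $V_1,\dots,V_n$ of $F$, and let $\Theta_r=\theta^{I_r}\bar\theta^{\bar I_r}$ be the factor attached to $V_r$ in Eq.(\ref{embed}). On the sphere we require that the sets $I_r$ form a partition of $\{1,2,3,4\}$, with empty sets allowed, and likewise the sets $\bar I_r$. We shall now show that
\begin{equation}\label{tree}
{\cal A}_{F_b}(\Theta_1V_1,\dots,\Theta_nV_n)=\int d^4\theta\,d^4\bar\theta\ {\cal A}_F(\Theta_1V_1,\dots,\Theta_nV_n)\, .
\end{equation}
On the left is an ordinary on-shell amplitude of the bosonic string. On the right the $\theta$'s are constant Grassmann numbers, so this side is ${\cal A}_F(V_1,\dots,V_n)$ times the sign obtained by collecting and ordering them. On the disc and on the projective plane the same formula holds with $\bar\theta=\theta$ and a single integral $\int d^4\theta$. There the sets $I_r$, $\bar I_r$ and those of the open strings must together form one partition.

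The partition condition says that the pictures add up to $-2$, in each sector on the sphere and in total on the other two surfaces. No picture changing operator is then needed \cite{fms,pol}. The fermionic amplitude is the integral of $\langle V_1\cdots V_n\rangle$ over the same moduli space, and with the same $b,c$ insertions, as a bosonic amplitude. An unintegrated operator in picture 0 contains a further term $\gamma U$, but this term lacks a $c$ ghost and does not contribute.

In the bosonic correlator the total charge is $n=(1,1,1,1)$, so no power of $e^Y$ is inserted. The $E_8$ factor is in its vacuum. By the construction of Section 2, the correlator is then the graded product of $\langle V_1\cdots V_n\rangle$ with the correlator of the $\theta$'s. Each $\theta^A$ occurs exactly once and has no contraction, so it is replaced by its constant zero-mode. The integral over these zero-modes is the Berezin integral, and Eq.(\ref{tree}) follows.

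The dependence on the positions can be checked directly in the lattice language. For disjoint sets, Eq.(\ref{YY}) gives ${\bi w}_I\cdot{\bi w}_J=-|I||J|/4$, so that
\begin{equation}
\prod_{r<s}z_{rs}^{\,{\bi w}_{I_r}\cdot{\bi w}_{I_s}}=\prod_{r<s}z_{rs}^{-j_rj_s/4}=\Big\langle\prod_re^{-j_r\phi/2}(z_r)\Big\rangle\, .
\end{equation}

Let us see which amplitudes are reached. The number $n_R$ of R insertions, counted in one sector of the sphere or on the double of the other two surfaces, is even. For $n_R=4$ each R insertion receives one $\theta$. For $n_R=2$ each receives one, and one NS insertion receives two. For $n_R=0$ two NS insertions receive two each. All other NS insertions are in picture 0 and receive none. The R-R one-point function, which has no NS insertion, uses $(j,\bar\jmath)=(1,3)$. Thus {\em every tree amplitude with $n_R\le4$ is an amplitude of the bosonic parent}.

\noindent {\bf {\em Decoupling and statistics}}: No projector was inserted in the bosonic amplitude. Nevertheless, by Eq.(\ref{tree}), its poles and residues are exactly those of $F$, and in particular the pole of the bosonic ground state tachyon is absent. Fermi statistics also has a bosonic origin. The amplitude of four states $\theta^{A_r}V_r$ is symmetric under the exchange of the complete states, and $SU(4)$ invariance makes it proportional to $\epsilon^{A_1A_2A_3A_4}$. It is therefore antisymmetric in the $V_r$.

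As an illustration, take the open strings of $IIB_b$. The image of a gaugino is an $E_8$ current in the $({\bf 16},{\bf 4})$. The Jacobi identity for three such currents with $A=1,2,3$ is the Fierz identity $\Gamma^\mu_{(\alpha\beta}\Gamma_{\mu\,\gamma)\delta}=0$. Three gluons are represented by two currents in the $({\bf 10},{\bf 6})$ and one operator in picture 0. The term $\epsilon_3\cdot\partial X$ of the latter gives one term of the Yang-Mills vertex, and the structure constants of $E_8$ give the other two. The $F^3$ coupling of the bosonic string does not appear.

\noindent {\bf {\em Six fermions}}: With six R insertions some picture must be positive, and the weight (\ref{hj}) is then negative. This rules out our particular embedding. We now show that the obstruction is general.

Compactify the bosonic string to ten dimensions on any unitary $c=16$ conformal field theory with discrete spectrum. Take branes which fill the ten dimensions and preserve a level one $so(10)$ current algebra. For each of six legs, choose any linear map from gaugino states $(k,u)$, with $k^2=0$ and $k\cdot\Gamma\,u=0$, to physical open string states of momentum $k$, covariant under $L^{\mu\nu}+K_0^{\mu\nu}$. Then {\em neither the resulting disc amplitude, nor any finite combination of such amplitudes with constant coefficients, equals the ordered six-gaugino amplitude of the superstring}.

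We first determine the possible maps. A massless bosonic vertex operator is $(\epsilon\cdot\partial X+J)e^{ikX}$, with $J$ an internal operator of weight one. A rotation by $2\pi$ acts on $u$ as $-1$. Hence the first term is absent and $J$ lies in the spinor classes of $so(10)$. By unitarity, current algebra descendants in these classes have weight at least $13/8$, so $J$ belongs to a sum of copies of ${\bf 16}$ and $\overline{\bf 16}$.

The null translations in the little group of $k$ act trivially on $u$. Their invariant subspaces in ${\bf 16}$ and $\overline{\bf 16}$ are the two kernels of $k\cdot\Gamma$, which are inequivalent irreducible representations of $SO(8)$. By Schur's lemma the map is $u\mapsto u^\alpha J_\alpha e^{ikX}$, for some multiplet $J_\alpha$. The Lorentz group is transitive on each half of the light cone, so covariance makes $J_\alpha$ independent of $k$.

Now put $p_a=k_{2a-1}+k_{2a}$ for $a=1,2,3$, continue to complex momenta, and take the triple residue at $p_1^2=p_2^2=p_3^2=0$. In the product of two of the above operators, the pole at $p_a^2=0$ comes from terms with $h+N=1$, where $h$ is the internal weight and $N$ the level of the $X$ oscillators. The product of two ${\bf 16}$'s lies in the vector class, so $h\ge1/2$. This forces $N=0$ and $h=1$. The triple residue is thus a three-point function of internal operators, contracted with the $u_r$, and has no further dependence on the momenta. The rescaling $k_r\to\lambda k_r$ at fixed $u_r$ preserves all the kinematic conditions and leaves this residue {\em invariant}. The same is true for any combination with constant coefficients.

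In the superstring the triple residue is proportional to the three-gluon vertex
\begin{equation}\label{ym}
(\epsilon_1\cdot\epsilon_2)(p_1\cdot\epsilon_3)+(\epsilon_2\cdot\epsilon_3)(p_2\cdot\epsilon_1)+(\epsilon_3\cdot\epsilon_1)(p_3\cdot\epsilon_2)\, ,
\end{equation}
with $\epsilon_a^\mu=u_{2a-1}\Gamma^\mu u_{2a}$. It is {\em linear} in $\lambda$, so it only remains to check that it does not vanish identically.

Write $u_r=k_r\cdot\Gamma\,t_r$ with arbitrary spinors $t_r$. A vector $v$ orthogonal to all possible $\epsilon_1$ satisfies $(k_1\cdot\Gamma)(v\cdot\Gamma)(k_2\cdot\Gamma)=0$. The three-form part of this equation is $k_1\wedge v\wedge k_2=0$. Hence the possible $\epsilon_1$ span the orthogonal complement of $k_1$ and $k_2$, and similarly for $\epsilon_2$ and $\epsilon_3$. At a generic point of the residue locus the six momenta span a space of dimension at most five which is not totally null. There is then a vector $e$ orthogonal to all of them with $e^2\ne0$. Moreover $p_1$ is not a combination of $k_5$ and $k_6$, so we can choose $\epsilon_3$ with $p_1\cdot\epsilon_3\ne0$. For $\epsilon_1=\epsilon_2=e$, Eq.(\ref{ym}) equals $e^2\,p_1\cdot\epsilon_3\ne0$. By multilinearity it is non-zero for some choice of the $u_r$, which completes the proof.

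\section{One-loop amplitudes and the $SO(32)$ torus}

All the states of $F_b$, including its tachyon, run in a loop. We now show that the unwanted ones cancel against those of a second parent.

The root lattices of $SO(22)$ and of $SO(6)\times E_8$ both have rank 11. Both have four conjugacy classes $j$, forming the group $Z_4$, with conformal weights $h_j$ modulo integers. Replacing ${\cal V}_j$ in Eq.(\ref{space}) by the $SO(22)$ module ${\cal V}'_j$, in either sector or in both, therefore gives another modular invariant compactification. By Eq.(\ref{classes}) it is obtained by dropping $E_8$ and substituting
\begin{equation}
(o_{16},v_{16},s_{16},c_{16})\to(o_{32},v_{32},s_{32},c_{32})\, .
\end{equation}
We label a sector by $b'$ when this substitution is made and by $b$ when it is not.

The two rank 11 chiral algebras have the same fusing, braiding and modular matrices. The sewing constraints for branes and crosscaps which preserve a rational chiral algebra involve that algebra only through these matrices \cite{frs}. Each configuration of branes and crosscaps in Section 2 thus defines one in $F_{b'}$, with the same coefficients and the same Chan-Paton factors. An NS operator in picture 0 involves only matter fields, and is literally the same operator in $F$, $F_b$ and $F_{b'}$.

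Let ${\cal I}$ be the one-loop integrand for any number of such operators, open or closed, at any mass levels. We shall prove that the sum over even spin structures in $F$ is
\begin{equation}\label{loop1}
{\cal I}_F^{\,even}={1\over16}\,({\cal I}_{b'}-{\cal I}_b)
\end{equation}
on the annulus, the M\"obius strip, the Klein bottle and the heterotic torus, and
\begin{equation}\label{loop2}
{\cal I}_F^{\,even}={1\over256}\,({\cal I}_{b'b'}-{\cal I}_{b'b}-{\cal I}_{bb'}+{\cal I}_{bb})
\end{equation}
on the torus of the type II and type O theories.

\noindent {\bf {\em Factorization of the traces}}: We write the integrands as traces in the loop channel. The external operators commute with the superghost operators $\zeta$, $\partial\xi$, $\partial\phi$, $e^{\pm2\phi}$, with the $\theta$'s and with the rank 11 currents. In each class $j$ the trace therefore factorizes. For the surfaces in Eq.(\ref{loop1}),
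\begin{equation}\label{factor}
{\cal I}_F=\sum_jm_j\,g_j(\tau)\, ,\qquad{\cal I}_b=\sum_jm_j\,\chi_j(\tau)\, ,\qquad{\cal I}_{b'}=\sum_jm_j\,\chi'_j(\tau)\, .
\end{equation}
The common factor $m_j$ contains the matter trace with all its insertions, the $b,c$ ghosts and the Chan-Paton factors. The functions $\chi_j$ and $\chi'_j$ are the characters of ${\cal V}_j$ and ${\cal V}'_j$, and $\tau$ is the modulus of the torus, or of the covering torus. The function $g_j$ is the trace over the superghost states of class $j$ in picture $-1$ or $-1/2$. Each $\beta$ or $\gamma$ oscillator shifts $j$ by 2 and carries one $\zeta$ or $\xi$. A state with $N$ such oscillators has parity $j+N$, and is counted in $g_j$ with the sign $(-1)^{j+N}$.

The insertion of $\Omega$ respects Eq.(\ref{factor}). On the M\"obius strip, $\Omega$ multiplies the $n$th mode of each of the above superghost operators and currents by $(-1)^n$, and acts in the same way on $V$ and on $\theta^IV$. This shifts $\tau$ by $1/2$ in all three traces, up to a common phase which we include in $m_j$. On the Klein bottle, the exchange of the two sectors doubles $\tau$. The sign $(-1)^N$ comes from exchanging the $\zeta,\xi$ oscillators, and $(-1)^j$ is the sign by which the action of $\Omega$ on $V$ differs from its action on $\theta^I\bar\theta^IV$.

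\noindent {\bf {\em The subtraction}}: The superghost traces are the standard ones \cite{pol},
\begin{equation}\label{g}
g_0+g_2={\eta\over\vartheta_3}\, ,\qquad g_0-g_2=-{\eta\over\vartheta_4}\, ,\qquad g_1+g_3=-{\eta\over\vartheta_2}\, .
\end{equation}
The combination $g_1-g_3$ belongs to the odd spin structure, where the zero-modes call for picture changing. The even part is obtained by setting $g_1=g_3$. The bosonic characters obey $\chi_1=\chi_3$ and $\chi'_1=\chi'_3$. Their combinations corresponding to Eq.(\ref{g}) are, for $\nu=3,4,2$ respectively,
\begin{equation}\label{chi}
\chi:\ \ {\vartheta_\nu^3E_4\over\eta^{11}}\, ,\qquad\qquad\chi':\ \ {\vartheta_\nu^{11}\over\eta^{11}}\, ,
\end{equation}
where $E_4$ is the theta series of $E_8$. Put $x=\vartheta_2^4$ and $y=\vartheta_4^4$. The Jacobi identities give
\begin{equation}
\vartheta_3^4=x+y\, ,\qquad E_4=x^2+xy+y^2\, ,\qquad xy(x+y)=16\,\eta^{12}\, .
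\end{equation}
It follows that
\begin{equation}\label{signs}
\vartheta_3^8-E_4={16\,\eta^{12}\over\vartheta_3^4}\, ,\quad
\vartheta_4^8-E_4=-{16\,\eta^{12}\over\vartheta_4^4}\, ,\quad
\vartheta_2^8-E_4=-{16\,\eta^{12}\over\vartheta_2^4}\, .
\end{equation}
Multiplying by $\vartheta_\nu^3/\eta^{11}$ and comparing with Eq.(\ref{g}), we find
\begin{equation}\label{key}
\chi'_j-\chi_j=16\,g_j\, ,\qquad j=0,1,2,3\, .
\end{equation}
Together with Eq.(\ref{factor}) this proves Eq.(\ref{loop1}). On the non-heterotic torus the integrand is $\sum m_{j\bar\jmath}\,g_j\,\bar g_{\bar\jmath}$, and applying Eq.(\ref{key}) in each sector gives Eq.(\ref{loop2}).

Without external legs, these formulae reduce to the truncation (\ref{trunc}). The minus signs of the spinor characters are now a result: they are the last sign in Eq.(\ref{signs}).

In many cases the even part is the whole amplitude. The odd spin structure has ten $\psi$ zero-modes, and its picture changing operator absorbs at most one. It therefore vanishes whenever the vertex operators, together with their images on the double, contain at most eight independent combinations of the $\psi^\mu$. This includes four gravitons on the torus, and four gluons on the annulus or the M\"obius strip of type I.

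For type II the two parents have the lattices of $Spin(32)/Z_2$ and of $E_8\times E_8$ in each sector. The vanishing of the vacuum amplitude is then the statement that these two tori are isospectral \cite{milnor}. The quartic Casimir gives an independent check of the coefficient $1/16$. For $f\in so(10)$, with ${\rm tr}$ the trace in the vector representation, the adjoint traces of $f^4$ are $24\,{\rm tr}f^4+3({\rm tr}f^2)^2$ in $SO(32)$ and $9({\rm tr}f^2)^2$ in $E_8\times E_8$. One sixteenth of their difference is
\begin{equation}
{3\over2}\Big[{\rm tr}f^4-{1\over4}({\rm tr}f^2)^2\Big]\, .
\end{equation}
For $f\in so(8)$ this is precisely the parity-even part of the supertrace of $f^4$ over ${\bf 8}_v\oplus{\bf 8}_s$, which is the $t_8$ tensor of the superstring.

\section{Tensions and open descendants}

We still have to determine the constants ${\cal N}_a$ of Section 2. The characters $\chi_j$ and $\chi'_j$ have the same modular transformations, so by Eq.(\ref{key}) the $g_j$ share them. Consider the annulus, M\"obius or Klein amplitude between two branes or crosscaps $a$ and $a'$. In the tree channel its NS-NS part is $\tilde m_0g_0+\tilde m_2g_2$ in $F$, and the corresponding part in $F_b$ is $\tilde m_0\chi_0+\tilde m_2\chi_2$, with the same matter factors $\tilde m_j$. With $q=e^{2\pi i\tau}$,
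\begin{equation}
g_2=q^{1/24}(1+\dots)\, ,\qquad\chi_2=q^{1/24}(6+\dots)\, .
\end{equation}
The leading term of $g_2$ describes the exchange of the states $V=Me^{-\phi-\bar\phi}$. That of $\chi_2$ describes the exchange of the six families $\theta^I\bar\theta^{J}V$, where $|I|=2$ and $J$ is the complement of $I$.

Let $\epsilon_I=\int d^4\theta\,\theta^I\theta^J=\epsilon_J$. The one-point function of $\theta^I\bar\theta^JV$ on $a$ is $\epsilon_I{\cal N}_a$ times that of $V$. Its two-point function with $\theta^J\bar\theta^IV'$ on the sphere is that of $V$ with $V'$. Each of the six families thus contributes ${\cal N}_a{\cal N}_{a'}$ times the fermionic exchange, and
\begin{equation}
6\,{\cal N}_a{\cal N}_{a'}\,\tilde m_2=6\,\tilde m_2\, .
\end{equation}
Every boundary or crosscap state has a component in the irreducible module $\bar v_{10}\otimes v_{10}$ of class $(2,2)$, so $\tilde m_2$ can be made non-zero by inserting $SO(10)$ currents. Hence ${\cal N}_a{\cal N}_{a'}=1$ for all pairs, and the ${\cal N}_a$ are equal to one common sign. Reversing the signs of $\theta^4$ and $\bar\theta^4$ in Eq.(\ref{embed}) changes this sign and leaves the sphere amplitudes unchanged. We may therefore take ${\cal N}_a=1$, and Eq.(\ref{tree}) holds with its normalization on all three surfaces.

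\noindent {\bf {\em Tensions}}: At zero momentum the picture 0 graviton of $F$ is the bosonic graviton. Equation (\ref{tree}) with one soft graviton then shows that the two theories have the same coupling $\kappa_{10}$. The product of $\kappa_{10}$ and the tension is measured by the graviton one-point function. In $F_b$ this is the correlator of $i\partial X^\mu$ with its image. In $F$, by Eq.(\ref{tree}), it is the correlator of the current $\theta^I\psi^\mu e^{-\phi}$ with the image of its conjugate. Both currents have unit normalization and are glued by the same reflection matrix, so the two correlators agree up to a sign which does not depend on $a$. As D-brane tensions are positive, every D-brane and orientifold has the same tension as its parent. For D9-branes this is the result of \cite{eht}.

\noindent {\bf {\em Tadpoles}}: At zero momentum the picture 0 gluon is the bosonic gluon, and $\Omega$ acts on both in the same way. The Chan-Paton groups therefore coincide. A massless tadpole of $F$ is a sum of one-point functions on the disc and the projective plane, with $(j,\bar\jmath)=(2,2)$ in the NS-NS sector and $(1,3)$ in the R-R sector. By Eq.(\ref{tree}) it equals the tadpole of a massless scalar of $F_b$. A tadpole-free parent thus has a tadpole-free descendant with the same group, which explains the list in \cite{source}. The amplitude formulae themselves do not assume tadpole cancellation. They also cover the $USp(32)$ \cite{sugimoto} and $U(32)$ \cite{sagnotti} strings, which have a dilaton tadpole and are absent from that list.

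\noindent {\bf {\em Lower dimensions}}: The derivations of Eqs.(\ref{tree}), (\ref{loop1}) and (\ref{loop2}) used properties (a) and (b), but never the explicit form of the matter operators. They therefore apply to compactifications of $F$ on any unitary superconformal field theory with a consistent GSO projection. The parent is still given by Eq.(\ref{space}). It is the image of $F$ under the bosonic string map, and is in general no longer a torus.

\end{document}
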